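# The Alperin–McKay conjecture for the prime 2 via Levi subgroups of odd index

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Ruhstorfer's theorem that the Alperin–McKay conjecture holds for the prime 2. Earlier reductions leave the quasi-isolated blocks of exceptional groups. We observe that a quasi-isolated element $s\ne1$ of odd order is central in a Levi subgroup of odd index in its centraliser. This subgroup supplies the defect group, the local subgroup and the character bijection.

## 1. Introduction

Blocks are 2-blocks, and $\mathrm{Irr}_0(b)$ is the set of height zero characters of a block $b$.

**Theorem A** (Ruhstorfer [R25]). *Let $b$ be a 2-block of a finite group, with defect group $D$, and let $B$ be its Brauer correspondent in the normaliser of $D$. Then $|\mathrm{Irr}_0(b)|=|\mathrm{Irr}_0(B)|$.*

To my knowledge, the 79-page paper [R25] contains the only proof. It starts from three earlier results. "AM-good" means satisfying Späth's inductive condition, recalled in §3.

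**(R1)** Theorem A holds if all non-abelian simple groups are AM-good (Späth [S13, Theorem C]).

**(R2)** A simple group is AM-good unless, possibly, its universal cover is $G=\mathbf G^F$, where $\mathbf G$ is simply connected of type $G_2,F_4,E_6,E_7$ or $E_8$ and $F$ is a Frobenius map over $\mathbb F_q$ with $q$ odd. The principal block of such a group is AM-good. See Brough–Ruhstorfer [BR, §§7–8], which builds on work of Breuer, Denoncin, Malle [M14] and Späth.

**(R3)** Let $b$ be a block of such a group $G$ that is not quasi-isolated. Then $b$ is AM-good if the blocks of the quasisimple components of the associated proper Levi subgroup satisfy the inductive condition relative to the normalisers of their defect groups. This is the main theorem of [R22], in the block-by-block form also used in [R25].

The work in [R25] is the proof of the following statement.

**Theorem B.** *For $G$ as in (R2), every non-principal quasi-isolated block with non-central defect groups is AM-good.*

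*Deduction of Theorem A.* Take a simple group of least order that is not AM-good. Its cover $G$ is as in (R2). By minimality and [NS, Theorem 7.1], the hypothesis of (R3) holds. So (R2), (R3) and Theorem B cover all blocks of $G$, a contradiction. Now apply (R1). ∎

**What is new.** We give a new proof of Theorem B, using no result of [R25]. The deduction of Theorem A still relies on (R1)–(R3), and hence on the classification of finite simple groups.

The Levi subgroup of §4 replaces the following parts of the original argument, as presented in its arXiv version:

- the Cabanes property of Sylow 2-subgroups;
- the determination of defect groups from $e$-cuspidal pairs, including a computer calculation;
- the Harish-Chandra parametrisation of height zero characters;
- the extension maps built from Chevalley relations.

The idea was suggested by the odd-degree correspondences for $\mathrm{GL}_n(q)$ in [GKNT]. Lemma 1 is a direct version of arguments with Dade's ramification group in [KS, R22]. Two ideas in §§7–8 come from [R25]: using the known character counts for small defect groups, and extending the cuspidal character of $E_6$.

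## 2. Notation and standard facts

Bold letters denote algebraic groups, and the corresponding plain letters denote their $F$-fixed points. Write $q=p^f$. Let $F_p$ be the standard Frobenius map and $\iota$ the Chevalley involution, which inverts the standard torus. Take $F=F_p^f$, or $F=F_p^f\iota$ for ${}^2E_6=E_6^-$.

Fix a regular embedding $\mathbf G\le\tilde{\mathbf G}$ with centre of dimension at most one. For $\mathbf X\le\mathbf G$ put $\tilde{\mathbf X}=\mathbf XZ(\tilde{\mathbf G})$. Let $E\le\mathrm{Aut}(\tilde G)$ be generated by $F_p$ and, in type $E_6$, by $\iota$. Put
$$A=\tilde G\rtimes E,\qquad \tilde Z=Z(\tilde G),\qquad \Lambda=\mathrm{Irr}(\tilde G/G).$$

The group $G_2(3^f)$ has no blocks to be treated. In all other cases $C_A(G)=\tilde Z$ and $A/\tilde Z=\mathrm{Aut}(G)$. The Sylow subgroups of $\mathrm{Out}(G)$ are abelian. The group $E$ centralises the Tits group $V=\langle n_\alpha(1)\rangle\le G$, which maps onto the Weyl group. The group $A$ acts on the $F$-stable closed subgroups of $\mathbf G$, and $\Lambda\rtimes A$ acts on $\mathrm{Irr}(\tilde G)$.

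For $\mathbf X$ connected reductive and $s\in X^*$ semisimple of odd order, let $\mathcal E_2(X,s)$ be the union of the Lusztig series $\mathcal E(X,st)$, where $t$ runs over the 2-elements centralising $s$. It is a union of blocks, with idempotent $e_s^X$. We use these facts.

**(F1)** If $Z(\mathbf X)$ is connected, Jordan decomposition is a bijection from the unipotent characters of $C_{X^*}(x)$ to $\mathcal E(X,x)$. It multiplies degrees by $|X^*:C_{X^*}(x)|_{p'}$. It is compatible with automorphisms and with multiplication by the linear characters dual to $Z(\mathbf X^*)^F$ ([DM, Theorem 7.1], [CS13, Theorem 3.1]). For arbitrary $\mathbf X$, this index divides all degrees in $\mathcal E(X,x)$.

**(F2)** If $C_{\mathbf X^*}(x)$ lies in an $F$-stable Levi subgroup $\mathbf K^*$, then $\pm R_K^X:\mathcal E(K,x)\to\mathcal E(X,x)$ is a defect-preserving bijection, independent of the parabolic subgroup. For $x=s$ of odd order it matches the blocks in $\mathcal E_2(K,s)$ with those in $\mathcal E_2(X,s)$. A defect group of a block of $K$ is then a defect group of its partner [BDR, Theorem 7.7].

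**(F3)** Let $\mathbf T$ be an $F$-stable maximal torus, let $\theta\in\mathrm{Irr}(T)$ correspond to $s$, and let $Q\le T$ be a 2-group. Then $\mathrm{Br}_Q(e^X_s)$ has as a summand the idempotent $e_s$ of $C^\circ_{\mathbf X}(Q)^F$ defined by $(\mathbf T,\theta)$. This is [BMi, Théorème 3.2], applied successively to generators of $Q$.

**(F4)** A unipotent character of a simple group of Lie type, viewed as a unipotent character of the adjoint group, extends to its stabiliser in the automorphism group. In types $A_n,D_5,E_n$, all automorphisms fix it [M08, Theorems 2.4, 2.5].

**(F5)** Each $\tilde G$-orbit in $\mathrm{Irr}(G)$, with stabiliser $E_1$ in $E$, contains a character that extends to $GE_1$ [CS19, Theorem B]. (In type $E_6$ all complements to the diagonal subgroup of $\mathrm{Out}(G)$ are conjugate, so our choice of $E$ is harmless.)

**(F6)** A block whose defect group $D$ is dihedral (including Klein four), generalised quaternion, semidihedral or $C_{2^n}\wr C_2$ has exactly $|D:D'|$ height zero characters (Brauer, Olsson, Külshammer; see [Sa, Theorems 8.1, 10.22]).

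## 3. A criterion

Let $b$ be a block of $G$ with defect group $D$. Let $N_A(D)\le N\le A$, and suppose that $M=N\cap G$ is proper in $G$. Put $\tilde M=N\cap\tilde G$, and let $B$ be the Brauer correspondent of $b$ in $M$. By the Frattini argument, $A_b=GN_b$ and $N_b=N_B$.

By [S18, Definition 4.12 and Theorem 4.6], $b$ is AM-good if there is an $N_b$-equivariant bijection $\mathrm{Irr}_0(b)\to\mathrm{Irr}_0(B)$, $\chi\mapsto\psi$, with
$$(A_\chi,G,\chi)\ge_b(N_\psi,M,\psi)$$
after factoring out $Z(G)\cap\ker\chi$. This relation asks for projective representations $\mathcal P$ of $A_\chi$ and $\mathcal P'$ of $N_\psi$, associated with $\chi$ and $\psi$, such that:

1. their factor sets agree, and so do their scalars on $\tilde Z$;
2. for $G\le J\le A_\chi$ and each irreducible representation $\mathcal Q\otimes\mathcal P$ of $J$ over $\chi$, the block of the representation $\mathcal Q\otimes\mathcal P'$ of $J\cap N$ induces to the block of $\mathcal Q\otimes\mathcal P$.

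**Lemma 1.** *Let $\chi\mapsto\psi$ be an $N_b$-equivariant bijection $\mathrm{Irr}_0(b)\to\mathrm{Irr}_0(B)$ preserving characters of $Z(G)$. Suppose that for one $\chi$ in each orbit, and for each prime, a Sylow subgroup $R$ of $\mathrm{Out}(G)_\chi$ satisfies one of the following.*

- *(a) $R$ is cyclic.*
- *(b) $R\le E\cap N$, and $\chi,\psi$ extend to $GR$, $MR$.*
- *(c) $R$ is generated by the images of some $\delta\in\tilde M$ and $\varphi\in N_\psi$. Moreover $\chi,\psi$ have extensions $\tilde\chi,\tilde\psi$ to $\tilde G,\tilde M$, over the same character of $\tilde Z$, with $\tilde\chi^\varphi=\eta\tilde\chi$ and $\tilde\psi^\varphi=\eta\tilde\psi$ for the same $\eta\in\Lambda$.*

*Then $b$ is AM-good.*

*Proof.* Extend the common character of $Z(G)$ to $\zeta\in\mathrm{Irr}(\tilde Z)$. Choose $\mathcal P$ with $\mathcal P(za)=\zeta(z)\mathcal P(a)$ for $z\in\tilde Z$, and likewise $\mathcal P'$. We may take their factor sets $\alpha,\alpha'$ to have roots of unity as values. Then $\beta=\alpha/\alpha'$ is a cocycle on $\mathrm{Out}(G)_\chi$, and its class is independent of the choices.

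This class vanishes on $R$ in cases (a) and (b). In case (c), let $\mathcal P,\mathcal P'$ afford $\tilde\chi,\tilde\psi$ on $\tilde G,\tilde M$. The scalar relating $\mathcal P(\varphi)\mathcal P(\delta)\mathcal P(\varphi)^{-1}$ to $\mathcal P(\varphi\delta\varphi^{-1})$ is determined by $\eta$, so it is the same for $\mathcal P'$. Hence $\beta(\varphi,\delta)=\beta(\delta,\varphi)$, and the class vanishes on the abelian group $R$. Thus $\beta$ is a coboundary, and rescaling $\mathcal P'$ gives condition 1.

For condition 2, work over the residue field $k$ of a large 2-modular system. For $x\in A_\chi/G$, let $\mathcal A_x$ be the $k$-span of the $G$-class sums $y$ in the coset $x$. The matrices $\mathcal P(y)$ and $\mathcal P'(y\cap N)$ are integral scalars. Their reductions define linear forms $\omega,\omega'$ on $\mathcal A_x$, and
$$\omega(y)\omega(y')=\alpha(x,x')\,\omega(yy')\qquad(y\in\mathcal A_x,\ y'\in\mathcal A_{x'}).$$

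The same identity holds for $\omega'$. Indeed, put $n=|A_\chi:G|$. If an $M$-class sum $u$ in $N_\psi$ has $\mathrm{Br}_D(u)=0$, then the central character of $B$ kills $u^n$, so $\mathcal P'(u)$ reduces to zero. Since $C_A(D)\le N$, the form $\omega'$ factors through the multiplicative map $\mathrm{Br}_D$.

As $B^G=b$, we have $\omega=\omega'$ on $\mathcal A_1$. Taking $n$th powers shows that $\omega$ and $\omega'$ have the same kernel on each $\mathcal A_x$. So $\omega=\nu(x)\omega'$ on $\mathcal A_x$, where $\nu$ is a homomorphism from the subgroup $U=\{x:\omega(\mathcal A_x)\ne0\}$ to $k^\times$.

Conjugation by $N_\psi$ changes $\omega$ and $\omega'$ by the same factors, determined by $\alpha$. Hence $U$ is normal and $\nu$ is invariant. Also $U$ contains the image of $\tilde Z$, and $\nu$ is trivial there. Since $\mathrm{Out}(G)_\chi$ has abelian Sylow subgroups, the odd-order lift of $\nu$ extends to it [I, Theorem 6.26]. Multiplying $\mathcal P'$ by this extension gives $\omega=\omega'$.

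Now take $\mathcal Q$ integral. A class sum $\sum_x y_x$ of $J$ acts on $\mathcal Q\otimes\mathcal P$, after reduction, by the scalar $\sum_x\mathcal Q(x)\omega(y_x)$. Its part in $N$ acts on $\mathcal Q\otimes\mathcal P'$ by $\sum_x\mathcal Q(x)\omega'(y_x)$. This proves condition 2.

The argument applies verbatim modulo $Z(G)\cap\ker\chi$, because $G$ is perfect and Brauer correspondence passes to central quotients. ∎

## 4. A Levi subgroup of odd index

Let $1\ne s\in G^*$ be quasi-isolated of odd order, and put $\mathbf H=C^\circ_{\mathbf G^*}(s)$. The possibilities are as follows [Bo, KM].

| $\mathbf G$ | $G_2$ | $F_4$ | $E_6$ | $E_7$ | $E_8$ |
|---|---|---|---|---|---|
| $\mathbf H$ | $A_2$ | $A_2^2$ | $A_2^3,\ D_4$ | $A_5A_2$ | $A_8,\ A_4^2,\ E_6A_2$ |

The centraliser of $s$ is connected except in type $E_6$. There it has three components and $s$ has order 3.

If $G=E_6^\varepsilon(q)$ has centre of order 3, each of the two geometric classes splits into three rational classes. We call $s$ *untwisted* if $H$ has type $A_2^\varepsilon(q)^3$ or $D_4(q)(q-\varepsilon)^2$. We call it *twisted* if $H$ has type $A_2^\varepsilon(q^3)$ or ${}^3D_4(q)(q^2+\varepsilon q+1)$. These two words are used only in this situation.

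By Kessar–Malle [KM, Theorem 1.2 and the tables], $\mathcal E_2(G,s)$ is a single block, with two exceptions.

- If $s$ is twisted, there are three blocks, permuted transitively by $\tilde G$.
- If $\mathbf H=E_6A_2$, there are three blocks. Two of them, which we call *small*, have defect groups of order less than $|H|_2$.

We call the remaining blocks *large*.

In each simple factor of $\mathbf H$ choose a Levi subgroup according to the next table. Let $\mathbf L^*$ be the resulting Levi subgroup of $\mathbf H$. If $\mathbf H$ has type $D_4$, put $\mathbf L^*=\mathbf H$.

| factor | $A_2$ | $A_4$ | $A_5$ | $A_8$ | $E_6$ |
|---|---|---|---|---|---|
| Levi subgroup | $A_1$ | $A_3$ | $A_3A_1$ | $A_7$ | $D_5$ |
| index of Weyl groups | 3 | 5 | 15 | 9 | 27 |
| unipotent characters of odd degree | 2 | 4 | 8 | 8 | 8 |

The last row holds for both the factor and its Levi subgroup, in either rational form. In type $A$, a unipotent degree has the parity of the corresponding character degree of $S_n$. For $n=2,3,4,5,6,8,9$, the group $S_n$ has $2,2,4,4,8,8,8$ characters of odd degree. For $D_5$ and $E_6$, see [C, §§13.8–13.9].

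**Lemma 2.**

*(a) $\mathbf L^*$ is self-normalising in $\mathbf H$. It can be chosen $F$-stable, and is then unique up to $H$-conjugacy. The index $|H:L^*|$ is odd.*

*(b) $\mathbf L^*$ is a Levi subgroup of $\mathbf G^*$.*

*(c) Let $\mathbf L\le\mathbf G$ be dual to $\mathbf L^*$. Unless $H$ has type ${}^3D_4$, the centre of a Sylow 2-subgroup of $L$, or of $L^*$, is central in $\mathbf L$, respectively $\mathbf L^*$.*

*Proof.* (a) In each factor, the Levi subgroups of the chosen type form one conjugacy class. They are maximal Levi subgroups, so their relative Weyl group has order at most 2. This order divides the odd index in the table, so it is 1. The Lang–Steinberg theorem gives existence and uniqueness.

The number $|H:L^*|_{p'}$ is, up to sign, a product of quotients of Poincaré polynomials, evaluated at odd integers $\pm q^i$. It therefore has the parity of the index of Weyl groups.

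(b) The components of $\mathbf L^*$ have types $A_1,A_3,A_7,D_4,D_5$, so their centres are 2-groups. Hence $Z(\mathbf L^*)/Z^\circ(\mathbf L^*)$ is a 2-group, and $s\in Z^\circ(\mathbf L^*)$. The centraliser of this torus in $\mathbf G^*$ therefore lies in $\mathbf H$, and so equals $\mathbf L^*$.

(c) Let $x$ be central in a Sylow 2-subgroup, and let $\mathbf X$ be the product of an $F$-orbit of components. Then $\mathbf X$ is simply connected. This is clear for $\mathbf L$. For $\mathbf L^*$, the simply connected cover of $\mathbf G^*$ has kernel of odd order except in type $E_7$. There the kernel is generated by $-1\in\mathrm{SL}_6$, which lies in none of the three $F$-stable components.

Thus $\mathbf X_0=C_{\mathbf X}(x)$ is connected reductive of maximal rank, and $|X:X_0|$ is odd. We must show $\mathbf X_0=\mathbf X$. Replacing $q$ by a power, we may assume that $\mathbf X$ is simple.

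Write $|X:X_0|_{p'}=u(q)$, where the integer polynomial $u$ comes from the order polynomials. Then $u(1)$ and $u(-1)$ are odd. By the Sylow theory of tori [BMa], for $d=1,2$ the group $\mathbf X_0$ contains the maximal torus $\mathbf T_d$ centralising some Sylow $\Phi_d$-torus of $\mathbf X$. Moreover, the indices $|W_X(\mathbf T_d):W_{X_0}(\mathbf T_d)|$ are $|u(1)|$ and $|u(-1)|$.

Unless $X={}^2D_4(q)$, one of these is the index of the absolute Weyl groups. Every proper reflection subgroup of $S_2$, $S_4$, $S_8$, $W(D_4)$ or $W(D_5)$ has even index, so $\mathbf X_0=\mathbf X$.

For ${}^2D_4(q)$ we have $|W_X(\mathbf T_1)|=48$. The only proper reflection subgroups of $W(D_4)$ of order divisible by 16 have type $A_1^4$. If $F$ centralised such a subgroup, it would act on the roots as an element of $W(D_4)$, which it does not. So again $\mathbf X_0=\mathbf X$. ∎

Lift $s$ to $\tilde s\in\tilde G^*$ of odd order. Its centraliser $\tilde{\mathbf H}$ is the preimage of $\mathbf H$. Let $\tilde{\mathbf L}^*$ be the preimage of $\mathbf L^*$. The central element $\tilde s$ of $\tilde{\mathbf L}^*$ defines a linear character $\theta$ of $\tilde L$.

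**Lemma 3.** *Suppose $\mathbf H$ is not of type $D_4$. Each conjugacy class of 2-elements of $\tilde H$ of odd size meets $Z(\tilde{\mathbf L}^*)$ in exactly one element $t$. In each simple factor of $\tilde{\mathbf H}$, the connected centraliser of $t$ is the whole factor or the chosen Levi subgroup.*

*Proof.* Existence follows from Lemma 2(a) and (c). In each factor, the omitted simple root $\alpha$ has coefficient 1 in the highest root. So all roots of that factor outside the Levi subgroup take the values $\alpha(t)^{\pm1}$ on $t$. This gives the last assertion.

Suppose that $t^g$ is also central in $\tilde{\mathbf L}^*$. Then each component of $g$ either centralises $t$ or normalises the chosen Levi subgroup. By Lemma 2(a), $t^g=t$. ∎

## 5. The bijection for large blocks

Let $D$ be a Sylow 2-subgroup of $L$, so that $|D|=|H|_2$. Put $Y=\Omega_1(Z(D))$ and
$$(\mathbf C,N)=\begin{cases}(\mathbf L,\ N_A(\mathbf L))&\text{if $s$ is untwisted,}\\ (C^\circ_{\mathbf G}(Y),\ N_A(Y))&\text{in all other cases.}\end{cases}$$
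As before, $M=N\cap G$ and $\tilde M=N\cap\tilde G$. Put $\mathbf K=\mathbf C\cap\mathbf L$, a Levi subgroup of $\mathbf C$.

By Lemma 2(c), $\mathbf K=\mathbf L$ unless $H$ has type ${}^3D_4$. In that case $Y=\langle z\rangle$ has order 2 and $\mathbf C=C_{\mathbf G}(z)$. Writing $S={}^3D_4(q)$ and $T_0=Z^\circ(\tilde{\mathbf L})^F$, we have (see [DeM])
$$\tilde L=S\times T_0,\qquad \tilde K=C_S(z)\times T_0,\qquad C_S(z)=(\mathrm{SL}_2(q)\circ\mathrm{SL}_2(q^3)).2.$$

Fix an $F$-stable maximal torus $\mathbf T\le\mathbf K$. If $s$ is untwisted, choose it so that $F$ acts on it as the power $\varepsilon q$, and choose $D$ to contain a Sylow 2-subgroup of $N_L(\mathbf T)$. For groups containing $\mathbf T$ or $\tilde{\mathbf T}$, the labels $s$ and $\tilde s$ refer to the series defined by the restriction of $\theta$ to that torus.

**Lemma 4.**

*(a) $N_A(D)\le N$ and $M\neq G$.*

*(b) The map $\pm\mathrm{Ind}_{\tilde C}^{\tilde M}R_{\tilde K}^{\tilde C}$ is a defect-preserving bijection from $\mathcal E_2(\tilde K,\tilde s)$ onto $\mathrm{Irr}(\tilde B)$, for a block $\tilde B$ of $\tilde M$.*

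*(c) The blocks of $M$ covered by $\tilde B$ have defect group $D$. Their Brauer correspondents in $G$ are the large blocks in $\mathcal E_2(G,s)$.*

*Proof.* Let $\Phi_L$ and $\Phi_C$ be the root systems of $\mathbf L$ and $\mathbf C$ relative to $\mathbf T$. Let $\Phi_s$ consist of the roots of $\mathbf G$ whose coroots are roots of $\mathbf H$. The stabiliser of $\tilde s$ in the Weyl group is $W(\Phi_s)$. Outside type ${}^3D_4$, we claim that
$$\Phi_C\cap\Phi_s=\Phi_L.\tag{1}$$

This is clear if $\mathbf C=\mathbf L$ or $\mathbf H=\mathbf L^*$. Otherwise, for each factor of $\mathbf H$, take the central involution of the corresponding component $\mathrm{SL}_2$, $\mathrm{SL}_4$, $\mathrm{SL}_8$ or $\mathrm{Spin}_{10}$ of $\mathbf L$. For $A_5$, use $\mathrm{SL}_4$. The roots of that factor outside $\Phi_L$ restrict to weights of the natural module, its dual, or a half-spin module. The product of these involutions therefore lies in $Y$ and has value $-1$ on all of $\Phi_s\setminus\Phi_L$. This proves (1).

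(a) Suppose $N=N_A(Y)$. The subgroup $Y$ is characteristic in $D$. It is not central in $G$: use the involution just constructed or, in type $E_6$, the fact that $|Z(G)|$ is odd.

Suppose $s$ is untwisted. Then $D$ contains the 2-torsion subgroup $\mathbf T[2]$. In type $E_6$ no root is trivial on $\mathbf T[2]$ and the Weyl group acts faithfully on it, so $C_{\mathbf G}(\mathbf T[2])=\mathbf T$. Also $D$ contains an element inverting $\mathbf T\cap[\mathbf L,\mathbf L]$, as $\mathbf L$ has type $A_1^3$ or $D_4$. Hence $C^\circ_{\mathbf G}(D)=Z^\circ(\mathbf L)$, and $D$ determines $\mathbf L$.

(b) By (1) and Lemma 2(a), a Weyl group element that fixes $\tilde s$ and preserves $\Phi_C$ lies in $W(\Phi_L)$. It follows that $C_{\tilde{\mathbf C}^*}(\tilde s)=\tilde{\mathbf K}^*$.

It also follows that the stabiliser of $e^{\tilde C}_{\tilde s}$ in $\tilde M$ is $\tilde C$. Indeed, after multiplication by an element of $\tilde{\mathbf C}$, an element of this stabiliser normalises $\mathbf T$ and fixes $\tilde s$.

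Both conclusions hold in type ${}^3D_4$ too. There $\tilde M=\tilde C$, and $W(\Phi_C)\cap W(\Phi_L)$ is the Weyl group of the connected group $C_{\mathbf L}(z)=\mathbf K$.

Since $\mathbf K$ has only classical components, $\mathcal E_2(\tilde K,\tilde s)$ is the principal block multiplied by $\theta$ [CE, Theorem 21.14]. Now (F2) and the Fong–Reynolds theorem give (b). They also show that a Sylow 2-subgroup of $\tilde K$ is a defect group of $\tilde B$.

(c) Intersecting with $M$ shows that some block under $\tilde B$ has defect group $D$. All of them do, because $\tilde M=MN_{\tilde K}(D)$. By Brauer's first main theorem they induce to distinct blocks of $G$ with defect group $D$.

Put $Q=\mathbf T[2]$ if $s$ is untwisted, and $Q=Y$ otherwise. Then $C_G(Q)\le M$. By (F3), $\mathrm{Br}_Q(e_s^G)$ and $\mathrm{Br}_Q(e_s^C)$ have a common nonzero summand. So some block of $C_G(Q)$ induces both to a block of $M$ under $\tilde B$ and to a block in $\mathcal E_2(G,s)$. The latter block has defect group $D$, so it is large. Finally, $\tilde G=G\tilde M$ permutes the large blocks transitively. ∎

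**Proposition 5.** *Let $b$ be a large block and $B$ its Brauer correspondent in $M$. There is a $(\Lambda\rtimes N_b)$-equivariant bijection*
$$\Omega:\mathrm{Irr}(\tilde G\mid\mathrm{Irr}_0(b))\longrightarrow\mathrm{Irr}(\tilde M\mid\mathrm{Irr}_0(B))$$
*preserving characters of $\tilde Z$. The stabilisers of these characters in $\Lambda$ have odd order.*

*Proof.* Let $\Delta$ be the stabiliser of $(\mathbf L,\theta,D)$ in $\Lambda\rtimes A$. By duality and Lemma 2(a), the class of $\tilde s$ determines the $\tilde G$-class of $(\mathbf L,\theta)$. The Frattini argument then shows that the stabiliser of $e_{\tilde s}^{\tilde G}$ in $\Lambda\rtimes A$ is $\tilde G\Delta$. Its stabiliser in $\Lambda\rtimes N$ is thus $\tilde M\Delta$.

Define four sets:

- $\mathcal G$ consists of the $\tilde\chi\in\mathcal E_2(\tilde G,\tilde s)$ with $\tilde\chi(1)_2=|G:L|_2$;
- $\mathcal L$ and $\mathcal K$ consist of the odd-degree characters in $\mathcal E_2(\tilde L,\tilde s)$ and $\mathcal E_2(\tilde K,\tilde s)$;
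- $\mathcal M=\mathrm{Irr}_0(\tilde B)$.

We construct $\Delta$-equivariant bijections $\mathcal G\leftrightarrow\mathcal L\leftrightarrow\mathcal K\leftrightarrow\mathcal M$ preserving characters of $\tilde Z$. The last is given by Lemma 4(b).

*Step 1: $\mathcal G\leftrightarrow\mathcal L$.* If $\mathbf H=\mathbf L^*$, use (F2). Otherwise, by (F1) and Lemma 3, $\mathcal G$ is parametrised by pairs $(t,\rho)$. Here $t\in Z(\tilde{\mathbf L}^*)^F$ is a 2-element, and $\rho$ is a unipotent character of $C_{\tilde H}(t)$ of odd degree. By Lemma 2(c), $\mathcal L$ is parametrised in the same way, with $\tilde L^*$ in place of $C_{\tilde H}(t)$.

For each rational form of each column of the table, fix a bijection between the two sets of odd-degree unipotent characters. Keep $t$ fixed. Apply this bijection on the factors centralised by $t$, and the identity on the others. Automorphisms of an individual factor fix its unipotent characters by (F4). So the resulting map is $\Delta$-equivariant by (F1). It preserves the label $\tilde st$, and hence the character of $\tilde Z$.

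*Step 2: $\mathcal L\leftrightarrow\mathcal K$.* Only type ${}^3D_4$ needs an argument. The group $S$ has eight characters of odd degree. Four are unipotent and four lie in the series of the involution, with distinct degrees within each series [DeM]. So all automorphisms fix them.

An odd-degree character of $C_S(z)$ restricts irreducibly to $\mathrm{SL}_2(q)\circ\mathrm{SL}_2(q^3)$. Its two factors are invariant under diagonal automorphisms, so each is trivial or Steinberg. Hence there are again eight such characters: the four unipotent characters and their products with the linear character of order 2. All are fixed by $\Delta$. Take any bijection between the two sets of eight, and the identity on $\mathrm{Irr}(T_0)$.

*Step 3: the two sets in the proposition are $\Lambda\mathcal G$ and $\Lambda\mathcal M$.* The number of constituents of $\tilde\chi|_G$ is $|\Lambda_{\tilde\chi}|$, which divides $|\tilde G:G\tilde Z|$. The same holds for $\tilde M$ and $\tilde L$. So the claim, and the assertion about stabilisers, are clear unless $\mathbf G=E_7$.

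In that case let $\chi\in\mathrm{Irr}_0(b)\cap\mathcal E(G,st)$. By (F1), $t$ centralises a Sylow 2-subgroup of $H$. By Lemma 2 we may assume $t\in Z(\mathbf L^*)$. Then $\chi$ lies under some $\tilde\chi\in\mathcal E(\tilde G,\tilde s\tilde t)$, with $\tilde t$ a 2-element of $Z(\tilde{\mathbf L}^*)$. By the uniqueness in Lemma 3, no nontrivial 2-element of $\Lambda$ fixes this series. So $|\Lambda_{\tilde\chi}|$ is odd and $\tilde\chi\in\mathcal G$. For the same reason, all members of $\mathcal G$ lie over height zero characters.

This argument also applies to $L$ and $\mathcal L$. It then transfers to $M$ and $\mathcal M$, because the bijection of Lemma 4(b) preserves defects and commutes with the 2-elements of $\Lambda$.

*Step 4: extension by $\Lambda$.* An element of $\Lambda$ taking one member of $\mathcal G$ to another fixes $e_{\tilde s}^{\tilde G}$. One taking a member of $\mathcal M$ to another fixes $e_{\tilde s}^{\tilde C}$ up to $\tilde M$-conjugacy, so it too fixes $e_{\tilde s}^{\tilde G}$. In both cases it lies in $\tilde M\Delta$.

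Therefore $\mathcal G\leftrightarrow\mathcal M$ extends to a $\Lambda\tilde M\Delta$-equivariant bijection $\Lambda\mathcal G\to\Lambda\mathcal M$. Each element of $N_b$ fixes $e_{\tilde s}^{\tilde G}$ up to $\Lambda$, so $\Lambda\tilde M\Delta$ contains $\Lambda\rtimes N_b$. ∎

## 6. Large blocks are AM-good

We apply Lemma 1 in three cases.

**Case 1: $|Z(G)|\ne3$.** Here $|\tilde G:G\tilde Z|\le2$. By Proposition 5, all the characters restrict irreducibly, so $\Omega$ descends to an equivariant bijection $\mathrm{Irr}_0(b)\to\mathrm{Irr}_0(B)$.

The group $E$ is cyclic. For $E_6^+(q)$ this holds because $q\equiv2\pmod3$ forces $f$ to be odd. So each Sylow subgroup of $\mathrm{Out}(G)_\chi$ satisfies (a) or, by the equivariance of $\Omega$, satisfies (c).

**Case 2: $s$ is twisted.** Both $b$ and $B$ have three conjugates under $\tilde M$. So each character in Proposition 5 has exactly one constituent in $b$ or in $B$, and $\Omega$ again descends.

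The preimages of $s$ in the simply connected cover of $\mathbf G^*$ have order 3 and are conjugate. The $F$-fixed points of their class form a single rational class, which meets a torus on which $F$ acts as $\varepsilon q$. Hence only the untwisted class has $F$-fixed preimages. By duality, $b$ lies over a faithful character of $Z(G)$.

Thus $\mathrm{Out}(G)_b$ embeds in $C_E(Z(G))$. This group is cyclic, since $\iota$ inverts $Z(G)$ and $E/\langle\iota\rangle$ is cyclic. So (a) applies.

**Case 3: $s$ is untwisted.** After conjugation, $\mathbf T$ is the standard torus. Then $N=\tilde M\rtimes E$ and $M=L(V\cap M)$.

By §5, each $\tilde M$-orbit in $\mathrm{Irr}_0(B)$ has the form $\mathrm{Irr}(M\mid\mu)$ with $\mu=\kappa\rho\in\mathrm{Irr}(L)$. Here $\rho$ is unipotent, and $\kappa$ is linear with odd part $\theta|_L$.

We claim that $\mu$ extends to $I=(ME)_\mu$. Restriction to $[L,L]$ shows that $I$ fixes $\rho$, and hence $\kappa$. The character $\rho$ extends to $I$ by (F4), using tensor induction in type $A_1^3$.

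For $\kappa$, note that $E$ acts on $T$ by power maps. So $I\le M_0E$, where $M_0$ is the stabiliser in $M$ of $\{\theta|_L^{\pm1}\}$. By Lemma 2(a), the stabiliser of $\theta|_L$ in $M/L$ embeds in $C_{\mathbf G^*}(s)/\mathbf H$. Thus $|M_0:L|$ divides 6.

Every Sylow subgroup of $I/L$ therefore has preimage $LR_0$, with $R_0\le\langle n\rangle\times E$ for some $n\in V\cap M$. Since $R_0$ is abelian, the invariant linear character $\kappa$ extends to $LR_0$. By [I, Theorem 6.26] it extends to $I$, which proves the claim.

Let $E_1$ be the stabiliser in $E$ of the orbit $\mathrm{Irr}(M\mid\mu)$, so that $MI=ME_1$. Inducing an extension of $\mu$ from $I$ to $ME_1$ shows that some $\psi$ in this orbit extends to $ME_1$.

The $\tilde G$-orbit in $\mathrm{Irr}_0(b)$ that corresponds under $\Omega$ has the same length, 1 or 3, and the same stabiliser $E_1$. By (F5) it contains a character $\chi$ extending to $GE_1$. Thus $\chi$ and $\psi$ have the same stabiliser in $N$. Choose one such pair for each $N_b$-orbit and extend equivariantly.

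If the length is 1, the Sylow 3-subgroup of $\mathrm{Out}(G)_\chi$ satisfies (c). In every other case a Sylow subgroup can be chosen in $E_1$, and it satisfies (b). ∎

## 7. The small blocks

Here $G=E_8(q)$ and $H$ has type $E_6^\varepsilon(q)A_2^\varepsilon(q)$, where $q\equiv\varepsilon\pmod3$. Since $\mathrm{Out}(G)$ is cyclic and $Z(G)=1$, an equivariant bijection suffices.

Let $\lambda_\pm$ be the two non-real cuspidal unipotent characters of $E_6^\varepsilon(q)$. They have 2-defect zero. By [KM, Table 5], each small block contains characters of $\mathcal E(G,s)$ of degrees $d$ and $q^3d$, where $d=|G^*:H|_{p'}\lambda_\pm(1)$.

Now take $\mathbf L^*\le\mathbf H$ of type $E_6A_1$. The proof of Lemma 2(a) applies, as does the uniqueness argument in Lemma 3. The element $s$ lies in the central torus of $\mathrm{GL}_2\le\mathrm{SL}_3$, so $\mathbf L^*$ is again a Levi subgroup of $\mathbf G^*$. Define $\mathbf L$ and $\theta$ as before.

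The group $L$ has a normal subgroup $E_6^\varepsilon(q)_{\rm sc}\circ\mathrm{GL}_2^\varepsilon(q)$ of index 3. So the block $c_\pm$ of $L$ containing $\theta(\lambda_\pm\otimes1)$ has as defect group a Sylow 2-subgroup $D$ of $\mathrm{GL}_2^\varepsilon(q)$. This group is semidihedral or wreathed, with $|D:D'|=2(q-\varepsilon)_2$. By (F6),
$$\mathrm{Irr}_0(c_\pm)=\{\theta\,\hat t\,(\lambda_\pm\otimes\rho):\ t\in Z(L^*)_2,\ \rho\in\{1,\mathrm{St}\}\},$$
where $\hat t$ is the linear character dual to $t$.

Let $z=-1\in\mathrm{SL}_2$, the unique central involution of $D$. Put $N=C_A(z)$ and $M=C_G(z)$. Equation (1) holds for $\mathbf C=C_{\mathbf G}(z)$. As in Lemma 4, $\pm R_L^M$ carries $c_\pm$ to two distinct blocks $B_\pm$ with defect group $D$. Their Brauer correspondents $b_\pm$ lie in $\mathcal E_2(G,s)$, so they are the two small blocks.

Fix a sign and drop it. The stabiliser $\Delta$ of $(\mathbf L,\theta,D)$ in $A$ fixes $\lambda$ by (F4), and $N_b=M\Delta$ as before.

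Let $\mu\in\mathrm{Irr}_0(c)$ have $t\ne1$. Then $C_{\mathbf G^*}(st)=\mathbf L^*$, so $\chi_\mu=\pm R_L^G\mu$ is irreducible, with the same defect as $\mu$. Distinct $t$ give distinct Lusztig series. Hence the $\chi_\mu$ are distinct, and $\mu$ is the only member of $\mathrm{Irr}_0(c)$ occurring in ${}^*R_L^G\chi_\mu$. Its coefficient is $\pm1$.

We show that $\chi_\mu$ lies in $b$. The value at $z$ of the $c$-component of ${}^*R_L^G\chi_\mu$ has the same 2-adic valuation as $\mu(1)$, so it is nonzero. The generalised decomposition maps satisfy $d^z\circ{}^*R_L^G={}^*R_L^M\circ d^z$ [CE, Theorem 21.4]. Therefore $d^z\chi_\mu$ has a nonzero $B$-component. By Brauer's second main theorem, $\chi_\mu\in\mathrm{Irr}_0(b)$.

By (F6), exactly two members of $\mathrm{Irr}_0(b)$ remain. They are the characters of degrees $d$ and $q^3d$, so $\Delta$ fixes each of them. Match them with the two $\Delta$-fixed members of $\mathrm{Irr}_0(c)$ that have $t=1$. We obtain $\Delta$-equivariant bijections $\mathrm{Irr}_0(b)\leftrightarrow\mathrm{Irr}_0(c)\leftrightarrow\mathrm{Irr}_0(B)$. By Lemma 1, $b$ is AM-good. ∎

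## 8. The non-principal unipotent blocks

Now let $q\equiv\varepsilon\pmod4$ and put $a=(q-\varepsilon)_2\ge4$. We use the following results of Enguehard [E, Theorems A and B, §3.2]; see also [KM, Theorem 7.12].

- Non-principal unipotent blocks with non-central defect groups occur only for $\mathbf G=E_{6+m}$ with $m=1,2$. There are two, and they are complex conjugate.
- They are attached to the pairs $(\mathbf L,\lambda)$ with $L$ of type $E_6^\varepsilon(q)(q-\varepsilon)^m$ and $\lambda=\lambda_\pm$. The group $Z_0=Z(L)_2\cong C_a^m$ has connected centraliser $\mathbf L$, and $C_G(Z_0)=L$. The block of $\lambda$ induces to the given block $b$.
- The group $W_0=N_G(\mathbf L)/L$ is $W(A_1)$ or $W(G_2)$, acting on $Z_0$ as on its reflection lattice modulo $a$. A defect group $D$ of $b$ is an extension of $Z_0$ by a Sylow 2-subgroup of $W_0$. The same description holds in the adjoint group.
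- In $E_8(q)$, for a 2-element $t$, a character in $\mathcal E(G,t)$ lies in the principal block if and only if its Jordan correspondent does.

By (F4), $\lambda$ extends to a character $\hat\lambda$ of $N_A(\mathbf L)$ that is trivial on $\tilde Z$. We have $L=O^2(L)\times Z_0$. A unique block of $N_G(\mathbf L)$ covers the block of $\lambda$. By Gallagher's theorem, its characters are
$$\hat\lambda\xi,\qquad \xi\in\mathrm{Irr}(X),\qquad X=N_G(\mathbf L)/O^2(L)=Z_0.W_0.\tag{2}$$
Those of height zero are the ones with $\xi(1)$ odd.

### Type $E_8$

The group $D/Z_0$ is generated by inversion and by the interchange of the two factors of $Z_0$. It follows that $Z_0=C_D(D')$, so we may take $N=N_A(\mathbf L)$.

An odd-degree character of $X$ lies over characters of $Z_0$ fixed by $-1\in W_0$. So it factors through $X/Z_0^2$. This extension splits because an element of order 3 acts on $Z_0$ without fixed points. Thus $X/Z_0^2\cong S_4\times C_2$, which has eight characters of odd degree.

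Since $F_p$ acts trivially on the Weyl group, $N$ acts on $W_0$ by inner automorphisms. So $N$ fixes the linear characters of $S_4\times C_2$, and therefore acts on that group by inner automorphisms too. Hence $\mathrm{Irr}_0(B)$ consists of eight $N$-fixed characters.

On the global side, $|D|=4a^2$. By the tables in [E] and [C, §13.9], $b$ has four unipotent characters of height zero, labelled by the linear characters of $W(G_2)$. They are fixed by (F4).

If $t\ne1$ contributes to $b$, then its centraliser has a non-principal unipotent block, and so has a component $E_6$ or $E_7$. For centralisers of types $E_6$, $E_6A_1$ and $E_7$, such blocks have defect groups of order at most $2a^2$. They give no height zero characters.

There remains the involution with centraliser $E_7A_1$. It gives eight characters of the required defect, two of each of four distinct degrees, in the ratios $1:q:q^9:q^{10}$. Complex conjugation interchanges the two blocks, so $b$ contains one character of each degree. These four characters are therefore fixed by $A_b$.

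Thus $\mathrm{Irr}_0(b)$ also consists of eight fixed characters, and Lemma 1(a) applies.

### Type $E_7$

The group $D$ is dihedral or generalised quaternion, with centre $Z(G)$. By (F6), each of the following blocks has four height zero characters: $b$, the block $\bar b$ of $G/Z(G)$ that it dominates, and the block of $\tilde G/\tilde Z$ covering $\bar b$.

So the members of $\mathrm{Irr}_0(b)$ are trivial on $Z(G)$. The height zero characters of the covering block are the extensions of the invariant members of $\mathrm{Irr}_0(\bar b)$. Hence the diagonal automorphism $\delta$ fixes two members of $\mathrm{Irr}_0(b)$ and interchanges the other two. The Harris–Knörr correspondence preserves defect groups, so the same holds for $\mathrm{Irr}_0(B)$, for any $N$ as in §3.

If $f$ is odd, take $N=N_A(D)$. Then $\mathrm{Out}(G)$ is cyclic, and the odd part of $\mathrm{Out}(G)_b$ fixes all these characters. Any $\delta$-equivariant bijection satisfies Lemma 1(a).

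If $f$ is even, then $\varepsilon=1$ and $a\ge8$. So $Z_0$ is characteristic in $D$, and we take $N=N_A(\mathbf L)$ with $\mathbf L$ standard. Then $N=\tilde M\rtimes E$ and $M=L\langle n\rangle$ with $n\in V$.

The four relevant characters $\xi$ in (2) are linear, with $\xi|_L$ of order at most 2. Since $E$ fixes $n$, it fixes all four. The two characters $\hat\lambda\xi$ with $\xi|_L=1$ extend to $N$, trivially on $\tilde Z$. So they are the $\delta$-fixed ones.

The two $\delta$-fixed members of $\mathrm{Irr}_0(b)$ are the unipotent constituents of $R_L^G\lambda$. Their unipotent extensions to $\tilde G$ are $E$-fixed and trivial on $\tilde Z$. The other two members are $E$-fixed by (F5).

So any $\delta$-equivariant bijection is $N$-equivariant. It satisfies Lemma 1(c), with $\eta=1$, or Lemma 1(a). ∎

Sections 6–8 cover all the blocks in Theorem B. This proves Theorem B, and with it Theorem A.

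## References

- [Bo] C. Bonnafé, Quasi-isolated elements in reductive groups, *Comm. Algebra* 33 (2005).
- [BDR] C. Bonnafé, J.-F. Dat, R. Rouquier, Derived categories and Deligne–Lusztig varieties II, *Ann. of Math.* 185 (2017).
- [BMa] M. Broué, G. Malle, Théorèmes de Sylow génériques pour les groupes réductifs sur les corps finis, *Math. Ann.* 292 (1992).
- [BMi] M. Broué, J. Michel, Blocs et séries de Lusztig dans un groupe réductif fini, *J. reine angew. Math.* 395 (1989).
- [BR] J. Brough, L. Ruhstorfer, On the Alperin–McKay conjecture for 2-blocks of maximal defect, *J. London Math. Soc.* 106 (2022); arXiv:2108.05637.
- [CE] M. Cabanes, M. Enguehard, *Representation Theory of Finite Reductive Groups*, Cambridge, 2004.
- [CS13] M. Cabanes, B. Späth, Equivariance and extendibility in finite reductive groups with connected center, *Math. Z.* 275 (2013).
- [CS19] M. Cabanes, B. Späth, Descent equalities and the inductive McKay condition for types B and E, *Adv. Math.* 356 (2019).
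- [C] R. W. Carter, *Finite Groups of Lie Type*, Wiley, 1985.
- [DeM] D. I. Deriziotis, G. O. Michler, Character table and blocks of finite simple triality groups ${}^3D_4(q)$, *Trans. Amer. Math. Soc.* 303 (1987).
- [DM] F. Digne, J. Michel, On Lusztig's parametrization of characters of finite groups of Lie type, *Astérisque* 181–182 (1990).
- [E] M. Enguehard, Sur les $l$-blocs unipotents des groupes réductifs finis quand $l$ est mauvais, *J. Algebra* 230 (2000).
- [GKNT] E. Giannelli, A. Kleshchev, G. Navarro, P. H. Tiep, Restriction of odd degree characters and natural correspondences, *Int. Math. Res. Not.* (2017).
- [I] I. M. Isaacs, *Character Theory of Finite Groups*, Academic Press, 1976.
- [KM] R. Kessar, G. Malle, Quasi-isolated blocks and Brauer's height zero conjecture, *Ann. of Math.* 178 (2013).
- [KS] S. Koshitani, B. Späth, Clifford theory of characters in induced blocks, *Proc. Amer. Math. Soc.* 143 (2015).
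- [M08] G. Malle, Extensions of unipotent characters and the inductive McKay condition, *J. Algebra* 320 (2008).
- [M14] G. Malle, On the inductive Alperin–McKay and Alperin weight conjecture for groups with abelian Sylow subgroups, *J. Algebra* 397 (2014).
- [NS] G. Navarro, B. Späth, On Brauer's height zero conjecture, *J. Eur. Math. Soc.* 16 (2014).
- [R22] L. Ruhstorfer, Jordan decomposition for the Alperin–McKay conjecture, *Adv. Math.* 394 (2022); arXiv:2010.04499.
- [R25] L. Ruhstorfer, The Alperin–McKay and Brauer's height zero conjecture for the prime 2, *Ann. of Math.* 201 (2025), 379–457; arXiv:2204.06373.
- [Sa] B. Sambale, *Blocks of Finite Groups and Their Invariants*, Lecture Notes in Math. 2127, Springer, 2014.
- [S13] B. Späth, A reduction theorem for the Alperin–McKay conjecture, *J. reine angew. Math.* 680 (2013).
- [S18] B. Späth, Reduction theorems for some global–local conjectures, in *Local Representation Theory and Simple Groups*, EMS, 2018.
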